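\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BO}{\mathcal{BO}}

\title[Isomorphism of solvable bi-orderable groups]{Isomorphism of finitely generated solvable bi-orderable groups is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that isomorphism of finitely generated bi-orderable groups is a universal countable Borel equivalence relation. This already holds for two-generator central extensions of a free metabelian group by $\Z$. We also prove a dichotomy: in any variety of groups, isomorphism of the finitely generated solvable bi-orderable members is universal if the variety contains the free centre-by-metabelian group of rank two, and has only countably many classes otherwise.
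\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{left-orderable} if it carries a total order preserved by left multiplication, and \emph{bi-orderable} if it carries one preserved by multiplication on both sides. Bi-orderability is a strong restriction: for example, it forces roots to be unique. This paper asks whether that restriction, alone or combined with a group law, makes finitely generated groups any easier to classify.

The benchmark is the theorem of Thomas and Velickovic \cite{TV} that isomorphism of all finitely generated groups is a universal countable Borel equivalence relation. Calderoni and Clay \cite{CC} proved that isomorphism of finitely generated bi-orderable groups is \emph{weakly} universal, using groups with non-abelian free subgroups. They asked whether it is universal, and whether even weak universality holds for left-orderable amenable groups. Without orderability, Williams \cite{W15} proved weak universality for solvable groups of derived length three. For centre-by-metabelian groups, Kharlampovich, Miasnikov and Osin \cite{KMO} proved non-smoothness. Weak universality is not enough to give universality: Turing equivalence is weakly universal, and a recent preprint of Steifer \cite{St} shows that it is not universal.

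Our main theorem strengthens the results of \cite{CC,KMO,TV,W15} just quoted, and answers both questions positively. Throughout, $F$ is the free group on $a,b$.

\begin{theorem}\label{thm:main}
Let $E$ be a countable Borel equivalence relation on $X$. There is a Borel assignment $x\mapsto G_x$ of two-generator bi-orderable groups, each a central extension
\[
1\longrightarrow \Z\longrightarrow G_x\longrightarrow F/F''\longrightarrow 1,
\]
such that the following are equivalent for all $x,y\in X$:
\begin{enumerate}
\item $x\mathbin{E}y$;
\item $G_x\cong G_y$;
\item some finite-index subgroup of $G_x$ embeds in $G_y$.
\end{enumerate}
In particular, isomorphism of finitely generated bi-orderable groups is universal.
\end{theorem}

There are only countably many finitely generated metabelian groups \cite{Hall}. Hence isomorphism of $n$-generator bi-orderable groups of derived length at most $d$ is universal exactly when $n\geq2$ and $d\geq3$. In fact, we can decide the matter for every set of laws.

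\begin{theorem}\label{thm:dichotomy}
Let $\mathcal V$ be a variety of groups.
\begin{enumerate}
\item If $F/[F'',F]\in\mathcal V$, then isomorphism of two-generator solvable bi-orderable groups in $\mathcal V$ is universal.
\item Otherwise $\mathcal V$ contains only countably many finitely generated solvable bi-orderable groups, up to isomorphism.
\end{enumerate}
\end{theorem}

Thus no intermediate complexity occurs in a solvable variety. Our groups also sharpen the theorem of Williams \cite{W14} that embeddability of finitely generated groups is a universal countable Borel quasi-order.

\begin{theorem}\label{thm:embed}
Embeddability of two-generator bi-orderable central extensions of $F/F''$ by $\Z$ is a universal countable Borel quasi-order.
\end{theorem}

Finally, Proposition~\ref{prop:cocycle} gives a negative answer to the question in \cite{CC} about the cocycle property.

The idea of varying the centre of a fixed solvable group is due to P.~Hall \cite{Hall}, and letting automorphisms permute a basis of the centre is the strategy of \cite{CC}. We apply these ideas to $F/[F'',F]$, a group studied by Ridley \cite{Rid}. There $\GL_2(\Z)$ supplies a free group of symmetries, and all homomorphisms between the quotients can be computed. Labelling an orbit by the translates of a point is a device from \cite{DJK}; compare the Marks--Williams theorem on permutation actions in \cite{Marks}. The closest precedents we know for Theorem~\ref{thm:dichotomy}(2) are Groves's papers on solvable varieties that omit the metabelian variety \cite{Gr71} and on finiteness conditions in metanilpotent varieties \cite{Gr73}. Linearising a law, as we do, is a classical technique in that subject.

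\subsection{Organisation of the paper}
Section~\ref{sec:spaces} fixes the descriptive set-theoretic setting and derives Theorems~\ref{thm:main} and~\ref{thm:embed} from the properties of a family of groups. That family is built in Section~\ref{sec:groups}. Section~\ref{sec:laws} proves Theorem~\ref{thm:dichotomy}, and Section~\ref{sec:questions} lists some remaining questions.

\section{The spaces, and the reductions}\label{sec:spaces}

\subsection{Countable Borel equivalence relations and marked groups}
A Borel quasi-order $\preccurlyeq$ on a standard Borel space is \emph{countable} if every set $\{x:x\preccurlyeq y\}$ is countable; this includes the case of equivalence relations. A \emph{Borel reduction} of $\preccurlyeq$ to $\preccurlyeq'$ is a Borel map $f$ with $x\preccurlyeq y\iff f(x)\preccurlyeq' f(y)$. A countable Borel equivalence relation (or quasi-order) is \emph{universal} if every other one admits a Borel reduction to it. Weak universality asks only for countable-to-one Borel maps satisfying the forward implication. By the Feldman--Moore theorem \cite{FM}, every countable Borel equivalence relation is the orbit relation of a Borel action of the free group $\mathbb F_\infty$ of countably infinite rank.

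As in \cite{CC}, finitely generated groups are coded by the normal subgroups of $\mathbb F_\infty$ containing almost all basis elements, and $\BO$ is the Borel set of codes of bi-orderable groups. Isomorphism on $\BO$ is the orbit relation of the countable group $\Aut_f(\mathbb F_\infty)$ generated by the elementary Nielsen transformations. We regard a normal subgroup of $F$ as a code by pulling it back along the map $\mathbb F_\infty\to F$ that sends two basis elements to $a,b$ and kills the others.

\subsection{A family of groups}
Let $\Omega$ be the Polish space of odd functions $\omega\colon\Z^2\to\Z$. For an integer $2\times2$ matrix $A$ and a finitely supported $\mu\colon\Z^2\to\Z$, put
\[
(T_{A,\mu}\omega)(v)=\sum_{u\in\Z^2}\mu(u)\,\omega(Av+u).
\]
We also need two particular operators on $\Omega$:
\[
(T_i\omega)(j,j')=\sum_{r=-2}^{2}(3-|r|)\,\omega(3j+ir,j')\qquad(i=1,2).
\]
The following is proved in Section~\ref{sec:groups}. We identify $F/F'$ with $\Z^2$.

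\begin{proposition}\label{prop:family}
There is a continuous assignment $\omega\mapsto N_\omega$ of subgroups with $[F'',F]\leq N_\omega\leq F''$, such that the groups $G_\omega=F/N_\omega$ have these properties.
\begin{enumerate}
\item $G_\omega$ is bi-orderable, and $F''/N_\omega\cong\Z$ if $\omega\neq0$.
\item $G_{\omega\circ A}\cong G_\omega$ for all $A\in\GL_2(\Z)$. Conversely, if an isomorphism $G_\omega\to G_\eta$ induces the matrix $A$ on abelianisations, then $k\omega=l(\eta\circ A)$ for some nonzero integers $k,l$.
\item If a finite-index subgroup of $G_\omega$ embeds in $G_\eta$, then $T_{dI,\mu}\omega=T_{A,\nu}\eta$ for some $d\geq1$, $A$, $\mu$, $\nu$ with $\mu(0)\neq0$. If $G_\omega$ itself embeds, we may take $d=1$ and $\mu$ supported at $0$.
\item $G_{T_i\omega}$ embeds in $G_\omega$ for $i=1,2$.
\end{enumerate}
\end{proposition}

To use (3), we code binary strings by integers that satisfy no short linear relations. For a nonempty binary string $\sigma$, let $\#\sigma$ be the integer with binary expansion $1\sigma$, and set $L(\sigma)=2^{(\#\sigma)!}$.

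\begin{lemma}\label{lem:lacunary}
Let $n\geq1$. If $\sum_\sigma k_\sigma L(\sigma)=0$ for integers $k_\sigma$ with $\sum_\sigma|k_\sigma|<2^{(2^n-1)!}$, then $k_\sigma=0$ for all $\sigma$ of length at least $n$.
\end{lemma}

\begin{proof}
Otherwise the largest $j=\#\sigma$ with $k_\sigma\neq0$ is at least $2^n$. The relation gives $2^{j!}\leq2^{(j-1)!}\sum|k_\sigma|$, which is impossible since $j!-(j-1)!\geq(2^n-1)!$.
\end{proof}

\subsection{Universality of isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matrices $P=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $P^{\mathsf T}$ freely generate a subgroup of $\SL_2(\Z)$. Its elements have even off-diagonal entries and diagonal entries congruent to $1$ modulo $4$. So those sending $e_1=(1,0)$ to $\pm e_1$ are the powers of $P$. Let $\Gamma\cong\mathbb F_\infty$ be the commutator subgroup of this free group. It meets $\langle P\rangle$ trivially, so the primitive vectors $\pm\gamma e_1$, $\gamma\in\Gamma$, are pairwise distinct.

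We may assume that $X$ is a Borel subset of $2^\N$ and that $E$ is the orbit relation of a Borel action of $\Gamma$. Writing $x|n$ for the first $n$ bits of $x$, define
\[
\omega_x(\pm n!\,\gamma e_1)=\pm L\big((\gamma^{-1}x)|n\big)\qquad(n\geq1,\ \gamma\in\Gamma),
\]
and let $\omega_x$ vanish elsewhere. Put $G_x=G_{\omega_x}$. This assignment is Borel, and the groups have the required form by Proposition~\ref{prop:family}(1). Since $\omega_{\gamma x}\circ\gamma=\omega_x$, Proposition~\ref{prop:family}(2) shows that (1) implies (2). Clearly (2) implies (3).

Assume (3). By Proposition~\ref{prop:family}(3), for all $v\in\Z^2$ we have
\begin{equation}\label{eq:relation}
\sum_u\mu(u)\,\omega_x(dv+u)=\sum_u\nu(u)\,\omega_y(Av+u),
\end{equation}
where $\mu(0)\neq0$. Take $n$ large and $v=(n!/d)e_1$. Then \eqref{eq:relation} is a linear relation among the numbers $L(\sigma)$, and the sum of the absolute values of its coefficients is bounded independently of $n$. By Lemma~\ref{lem:lacunary}, the total coefficient of $L(x|n)$ is the same on both sides.

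Strings of length $n$ occur only at points of $n!\,\Z^2$. For large $n$, the only such point on the left is $n!\,e_1$, so the coefficient there is $\mu(0)\neq0$. Hence there are $u$ in the support of $\nu$ and $\gamma_n\in\Gamma$ with
\[
Av+u=\pm n!\,\gamma_ne_1\qquad\text{and}\qquad(\gamma_n^{-1}y)|n=x|n.
\]
The first equation gives $\|\gamma_ne_1\|\leq\|Ae_1\|+1$ for large $n$. Only finitely many elements of $\Gamma$ satisfy this bound, so a single $\gamma$ equals $\gamma_n$ for infinitely many $n$. Thus $\gamma^{-1}y=x$, which proves (1).
\end{proof}

\subsection{Universality of embeddability}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $\preccurlyeq$ be a countable Borel quasi-order on $X$. The Lusin--Novikov theorem gives Borel maps $f_n$ with $\{x:x\preccurlyeq y\}=\{f_n(y):n\in\N\}$. On $Y=X\times\N$ define $s_1(y,n)=(y,n+1)$ and $s_2(y,n)=(f_n(y),0)$. Then $x\preccurlyeq y$ if and only if $(x,0)=s(y,0)$ for some word $s$ in $s_1,s_2$. Identify $Y$ with a Borel subset of $2^\N$. It suffices to find a Borel map $x\mapsto\eta_x$ from $Y$ to $\Omega\setminus\{0\}$ such that $G_{\eta_x}$ embeds in $G_{\eta_y}$ exactly when $x=sy$ for some word $s$.

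Define odd functions $h_x\colon\Z\to\Z$, for all $x\in Y$ simultaneously, by recursion on the positive argument:
\begin{align*}
h_x(n!)&=L(x|n)&&(n\geq3),\\
h_x(3j+2i)&=h_{s_ix}(j)-\sum_{r=-2}^{1}(3-|r|)\,h_x(3j+ir)&&(j\geq1,\ i=1,2),
\end{align*}
and $h_x(k)=0$ for all other $k\geq1$. The cases are distinguished by residues modulo $3$, and all arguments on the right are smaller in absolute value than $3j+2i$. Put $\eta_x(j,0)=h_x(j)$ and $\eta_x(j,j')=0$ for $j'\neq0$. Then $T_i\eta_x=\eta_{s_ix}$. By Proposition~\ref{prop:family}(4), $G_{\eta_{sy}}$ embeds in $G_{\eta_y}$ for every word $s$.

For the converse, induction on $k\geq1$ shows that $h_y(k)$ is a sum of at most $9^k$ terms $\pm L((sy)|m)$, each with $3^{|s|}m!\leq k$. Suppose that $G_{\eta_x}$ embeds in $G_{\eta_y}$. Evaluate the relation of Proposition~\ref{prop:family}(3) at $(n!,0)$. For some $C$ independent of $n$, it expresses $\mu(0)L(x|n)$ as a sum of at most $C9^{Cn!}$ terms $\pm L((sy)|m)$ with $3^{|s|}m!\leq Cn!$. For large $n$, Lemma~\ref{lem:lacunary} forces one of these terms to satisfy $(sy)|m=x|n$. Then $m=n$ and $3^{|s|}\leq C$. One word $s$ therefore serves for infinitely many $n$, and $sy=x$.
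\end{proof}

\subsection{The cocycle property}
A Borel action of a Polish group with orbit relation $E$ has the \emph{cocycle property} \cite{HK} if there is a Borel map $\rho$ from $E$ to the group with $\rho(x,y)x=y$ and $\rho(x,z)=\rho(y,z)\rho(x,y)$. Isomorphism of our groups arises from two natural actions, and we treat both.

\begin{proposition}\label{prop:cocycle}
The cocycle property fails for the action of $\Aut_f(\mathbb F_\infty)$ on $\BO$. It also fails for the action of $S_\infty$ on the finitely generated bi-orderable group structures on $\N$.
\end{proposition}

\begin{proof}
Take $E$ universal and $\omega_x$ as in the proof of Theorem~\ref{thm:main}. If $k\omega_x=l\omega_y$ with $k,l\neq0$, then $kL(x|n)=lL(y|n)$ for all $n$, so $x=y$ by Lemma~\ref{lem:lacunary}. In particular, $x\mapsto N_{\omega_x}$ is injective, by Proposition~\ref{prop:family}(2).

In either case, the cocycle property would give a Borel cocycle $\alpha$ from $E$ to a countable group $\Delta$ such that $\alpha(x,y)=1$ only when $x=y$. In the first case, pull back $\rho$. In the second, enumerate the groups $G_x$ in a Borel way, and let $\alpha(x,y)\in\GL_2(\Z)$ be induced by the isomorphism $G_x\to G_y$ that $\rho$ selects. The required property then follows from Proposition~\ref{prop:family}(2).

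On $X\times\Delta$, identify $(x,g)$ with $(y,\alpha(x,y)g)$ whenever $x\mathbin{E}y$. Each class meets each $X\times\{g\}$ at most once, so the quotient is standard Borel. Right multiplication gives a free Borel action of $\Delta$ on the quotient, and $x\mapsto[(x,1)]$ reduces $E$ to its orbit relation. But Thomas \cite{Th} proved that a universal countable Borel equivalence relation does not reduce to the orbit relation of a free Borel action of a countable group.
\end{proof}

\section{Constructing the groups}\label{sec:groups}

We write $[g,h]=ghg^{-1}h^{-1}$, and groups act on their normal sections by left conjugation. Let $R$ be the integral group ring of $F/F'=\Z^2$, with basis $t^v$, $v\in\Z^2$. The module $F'/F''$ is the first homology of the square grid, so it is the free $R$-module on the class of $c=[a,b]$. We identify it with $R$.

Since $F'$ is free, the commutator gives an $F$-equivariant isomorphism $\bigwedge^2R\cong F''/[F'',F']$, the exterior square being taken over $\Z$. Order $\Z^2$ lexicographically. The elements $t^u\wedge t^v$ with $u<v$ form a basis of $\bigwedge^2R$ that $\Z^2$ permutes freely. Passing to coinvariants shows that
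\[
\mathcal Z=F''/[F'',F]
\]
is free abelian on the classes $z_v$ of $t^0\wedge t^v$ with $v>0$. For arbitrary $u,v$, the class of $t^u\wedge t^v$ is $z_{v-u}$, where $z_{-v}=-z_v$ and $z_0=0$. So each $\omega\in\Omega$ determines a homomorphism $\hat\omega\colon F''\to\Z$ that factors through $\mathcal Z$ and sends $z_v$ to $\omega(v)$. Define $N_\omega=\ker\hat\omega$.

\begin{lemma}\label{lem:endo}
Let $\phi$ be an endomorphism of $F$ inducing the matrix $A$ on $\Z^2$. Let $\lambda=\sum_p\lambda(p)t^p\in R$ be the class of $\phi(c)$, and put $\mu(u)=\sum_p\lambda(p)\lambda(p+u)$. Then $\hat\eta\circ\phi=\widehat{T_{A,\mu}\eta}$ on $F''$, for every $\eta\in\Omega$. If $\phi$ induces a surjection of $F/F''$, then $T_{A,\mu}\eta=\eta\circ A$.
\end{lemma}

\begin{proof}
On $R$, the map $\phi$ sends $t^v$ to $t^{Av}\lambda$. It therefore sends $z_v$ to the class of $\lambda\wedge t^{Av}\lambda$, which is
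\begin{equation}\label{eq:auto}
\sum_{p,q}\lambda(p)\lambda(q)\,z_{Av+q-p}=\sum_u\mu(u)\,z_{Av+u}.
\end{equation}
If $\phi$ induces a surjection of $F/F''$, then $R\lambda=R$. The units of the Laurent polynomial ring $R$ are the $\pm t^p$, so $\mu$ is the indicator function of $\{0\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
Whether a given element of $F$ lies in $N_\omega$ depends on finitely many values of $\omega$, so the assignment is continuous.

(1) The successive factors of $G_\omega\geq G_\omega'\geq G_\omega''\geq1$ are $\Z^2$, $R$, and a central subgroup isomorphic to the image of $\hat\omega$. Each has a conjugation-invariant order; on $R$, use the sign of the coefficient of the largest $t^v$ that occurs. The resulting lexicographic order on $G_\omega$ is a bi-ordering.

(3) Let $\iota$ embed a finite-index subgroup $H\leq G_\omega$ in $G_\eta$. Choose $d\geq1$ so that $H$ contains the images of $a^d$ and $b^d$, with $d=1$ if $H=G_\omega$. Let $\delta$ be the endomorphism $a\mapsto a^d$, $b\mapsto b^d$ of $F$. The class of $\delta(c)$ is $\sum_{0\leq i,j<d}t^{(i,j)}$, so the associated function $\mu$ has $\mu(0)=d^2$, and is supported at $0$ if $d=1$.

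Lift the composite of $F\xrightarrow{\delta}F\to G_\omega$ with $\iota$ to an endomorphism $\phi$ of $F$. As $\iota$ is injective, $\delta^{-1}(N_\omega)=\phi^{-1}(N_\eta)$. So the homomorphisms $\hat\omega\circ\delta$ and $\hat\eta\circ\phi$ from $F''$ to $\Z$ have the same kernel. Hence $k(\hat\omega\circ\delta)=l(\hat\eta\circ\phi)$ for some nonzero integers $k,l$. Apply Lemma~\ref{lem:endo} to both sides.

(2) Each $A\in\GL_2(\Z)$ lifts to an automorphism $\phi$ of $F$, and $\phi^{-1}(N_\omega)=N_{\omega\circ A}$ by Lemma~\ref{lem:endo}. For the converse, run the proof of (3) with $\iota$ an isomorphism and $d=1$. The lift $\phi$ then induces a surjection of $F/F''$, and the last part of Lemma~\ref{lem:endo} applies.

(4) Write $t=t^{(1,0)}$. Let $\phi_1,\phi_2$ both send $a$ to $a^3$, and let $\phi_1(b)=b$ and $\phi_2(b)=gb$, where $g=aca^{-1}$. Both induce $A=\operatorname{diag}(3,1)$. The class of $[a^3,b]$ is $\lambda_1=1+t+t^2$. Since $[a^3,gb]=(a^3ga^{-3})[a^3,b]g^{-1}$, the class of $\phi_2(c)$ is $\lambda_2=1+t^2+t^4$. Lemma~\ref{lem:endo} gives $\hat\omega\circ\phi_i=\widehat{T_i\omega}$. Each $\phi_i$ is injective on $F/F'$. It is also injective on $F'/F''$, because $A$ is nonsingular and $R$ is a domain. So $\phi_i^{-1}(F'')=F''$, and therefore $\phi_i^{-1}(N_\omega)=N_{T_i\omega}$.
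\end{proof}

\section{Laws that force countability}\label{sec:laws}

Part (1) of Theorem~\ref{thm:dichotomy} follows from Theorem~\ref{thm:main}, since every $G_x$ is a quotient of $F/[F'',F]$. If $\mathcal V$ omits that group, then it satisfies a law $w\in F\setminus[F'',F]$. We fix such a $w$ for this section. We show that a finitely generated solvable bi-orderable group satisfying $w$ is nilpotent-by-polycyclic, and then count these groups.

We write $\gamma_iG$, $Z_i(G)$ and $G^{(i)}$ for the lower central, upper central and derived series, and $M_\Q=M\otimes\Q$. If $B$ is an abelian normal subgroup and $f\in\Z[t^{\pm1}]$, then $x\mapsto x^{f(g)}$ denotes the action of $f(g)$ on $B$, with image $B^{f(g)}$. A linear map $u$ is \emph{unipotent} if $u-1$ is nilpotent. A group $U$ acts \emph{unitriangularly} if, for some $m$, all products $(u_1-1)\cdots(u_m-1)$ with $u_i\in U$ act as zero. Vector spaces may be infinite-dimensional.

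\subsection{Linearising the law}
Let $K$ be the normal closure of $b$ in $F$. It is free on the elements $b_i=a^iba^{-i}$, and $K/K'=\Z[t^{\pm1}]$.

\begin{lemma}\label{lem:normal}
After replacing $w$ by one of its consequences, we may assume that $w\in K'$ and
\[
w\equiv\prod_{i<j}[b_i,b_j]^{n_{ij}}\pmod{\gamma_3K},\qquad\text{where}\quad\sum_{i<j}n_{ij}(t^{j-i}-t^{i-j})\neq0.
\]
\end{lemma}

\begin{proof}
If $w$ has nonzero image $v$ in $\Z^2$, replace it by $[w,c]$, whose class in $R$ is $t^v-1\neq0$. If $w\in F'$ has class $\lambda\neq0$ in $R$, replace it by $[w,a^kwa^{-k}]$. As in \eqref{eq:auto}, this has class $\sum_u\mu(u)z_{(k,0)+u}$ with $\mu(0)>0$, which is nonzero for large $k$. So we may assume that $w\in F''$ has nonzero class $\sum_{v>0}n_vz_v$ in $\mathcal Z$.

Define a conjugation-invariant homomorphism $\Theta\colon K'\to\Z[t^{\pm1}]$, trivial on $\gamma_3K$, by $\Theta([b_i,b_j])=t^{j-i}-t^{i-j}$. Let $\psi$ be the endomorphism $a\mapsto a$, $b\mapsto a^kb$. Then $\psi(F'')\leq K'$, and $\psi(c)$ has class $t^k(t-1)$ in $K/K'$. Hence $\Theta\circ\psi$ factors through $\mathcal Z$ and sends $z_{(i,j)}$ to
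\[
(t-1)(t^{-1}-1)(t^{i+kj}-t^{-i-kj}).
\]
For large $k$, the integers $|i+kj|$ with $n_{(i,j)}\neq0$ are distinct and nonzero. Then $\Theta(\psi(w))\neq0$, and we replace $w$ by $\psi(w)$.
\end{proof}

From now on $w$ has this form.

\begin{lemma}\label{lem:bilinear}
Let $H$ satisfy $w$, let $N\trianglelefteq H$, and put $N_i=(\gamma_iN/\gamma_{i+1}N)_\Q$. Let $\beta\colon N_i\times N_1\to N_{i+1}$ be the commutator map, and let $g\in H$.
\begin{enumerate}
\item There is $D$, depending only on $w$, such that each $\beta(g^ku,u')$, $k\in\Z$, lies in the $\Q\langle g\rangle$-module generated by the $\beta(g^lu,u')$ with $0\leq l<D$.
\item If $(g-1)^m$ annihilates $N_{i+1}$, then $\beta(p(g)u,u')=0$ for all $u,u'$, where $p\in\Z[t]$ is nonzero and depends only on $w$ and $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m_{jk}=n_{jk}$ and $m_{kj}=-n_{jk}$ for $j<k$, and $m_{jj}=0$. Let $f(X,Y)=\sum m_{jk}X^jY^k$, so that $f(X,X^{-1})\neq0$.

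Adjoin a free generator $b'$ to $F$, and let $K^*$ be generated by the $b_k'=a^kb'a^{-k}$. The element $w(a,bb')\,w(a,b')^{-1}w(a,b)^{-1}$ of $K*K^*$ is killed by both projections, so it lies in $[K,K^*]$. Modulo $[[K,K^*],K*K^*]$ it is a product of powers of the $[b_j,b_k']$. These commutators are independent modulo $\gamma_3(K*K^*)$, and computing there shows that the exponents are the $m_{jk}$. Substitute $g^n$ for $a$, an element of $\gamma_iN$ for $b$, and an element of $N$ for $b'$. This gives
\[
\sum_{j,k}m_{jk}\,\beta(g^{nj}u,g^{nk}u')=0\qquad(n\in\Z).
\]
Let $S=\Q[X^{\pm1},Y^{\pm1}]$ act on bilinear maps, with $X$ and $Y$ applying $g$ to the first and second arguments. We have shown that $\beta$ is annihilated by the ideal $I$ generated by all $f(X^n,Y^n)$. Note that $W=XY$ acts on every element of $S\beta$ by applying $g$ to its values.

Let $(x,y)\in(\mathbb C^\times)^2$ be a zero of $I$. By linear independence of characters of $\Z$, the $m_{jk}$ with a given value of $x^jy^k$ sum to zero. Since $f(X,X^{-1})\neq0$, two monomials of $f$ with different values of $j-k$ must agree at $(x,y)$. Let $h$ be the product of the differences $X^jY^k-X^{j'}Y^{k'}$ over all pairs of monomials of $f$ with $j-k\neq j'-k'$. By the Nullstellensatz, a power of $h$ lies in $I$. As a Laurent polynomial in $X$ over $\Q[W^{\pm1}]$, this power has units as its highest and lowest coefficients. So $S/I$ is spanned over $\Q[W^{\pm1}]$ by $1,X,\dots,X^{D-1}$ for some $D$, which proves (1).

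In (2), $\beta$ is also annihilated by $(W-1)^m$. The ideal $I+((W-1)^m)$ has finite codimension in $S$, so it contains a nonzero $p(X)\in\Z[X]$.
\end{proof}

Let $\partial w\in\Z F$ be the Fox derivative of $w$ with respect to $b$. Call a $\Q Q$-module a \emph{$w$-module} if it is annihilated by $\partial w(g,h)$ for all $g,h\in Q$. This property passes to submodules, quotients and direct sums. If $Q$ satisfies $w$ and $M$ is an abelian normal section of $Q$, then $M_\Q$ is a $w$-module. Indeed, $w(g,uh)=(\partial w(g,h)\cdot u)\,w(g,h)$ for $u\in M$.

\begin{lemma}\label{lem:linear}
There is a nonzero $f\in\Z[t]$ with the following property. If $M$ is a $w$-module for $Q\leq\GL(M)$, and $B\trianglelefteq Q$ is abelian, then $B^{f(g)}$ acts unitriangularly for every $g\in Q$.
\end{lemma}

\begin{proof}
The image of $\partial w$ in $\Z[F/K']$ is nonzero. Otherwise the identity $w-1=\frac{\partial w}{\partial a}(a-1)+\partial w\,(b-1)$ would force the other derivative to vanish there as well, since $a$ has infinite order. The Magnus embedding theorem would then give $w\in K''$, contrary to Lemma~\ref{lem:normal}. Write this image as $\sum_{k=1}^rc_k\,b^{h_k(a)}a^{i_k}$, with nonzero integers $c_k$ and distinct pairs $(h_k,i_k)\in\Z[t^{\pm1}]\times\Z$.

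Put $\epsilon_k=(t^{i_k}-1)/(t-1)$, and define homomorphisms $\chi_k\colon B^2\to B$ by $\chi_k(x,y)=x^{h_k(g)}y^{\epsilon_k(g)}$. Substituting $yg$ for $a$ and $x$ for $b$ yields
\[
\sum_{k=1}^rc_k\,\chi_k(\xi)\,g^{i_k}=0\qquad(\xi\in B^2).
\]
Replace $\xi$ by $\xi\xi_2$ and subtract $\chi_2(\xi_2)$ times the original identity. This removes the second term and multiplies the $k$th by $\chi_k(\xi_2)-\chi_2(\xi_2)$. Remove the terms $3,\dots,r$ in the same way, and cancel units. We obtain
\[
\prod_{k=2}^r\big((\chi_k\chi_1^{-1})(\xi_k)-1\big)=0\qquad(\xi_2,\dots,\xi_r\in B^2).
\]
For each $k\geq2$, choose a nonzero $f_k\in\{h_k-h_1,\epsilon_k-\epsilon_1\}$. The image of $\chi_k\chi_1^{-1}$ contains $B^{f_k(g)}$. So $f=t^s\prod_kf_k$ works, where $s$ is chosen to make $f$ a polynomial.
\end{proof}

\subsection{Solvable groups of linear transformations}
We twice use the standard fact that a solvable group $G$ has a normal subgroup $N$ of class at most two with $C_G(N)=Z(N)$. Indeed, take $N$ maximal among normal subgroups of class at most two. If $C_G(N)/Z(N)$ were nontrivial, the preimage of its last nontrivial derived term could be adjoined to $N$.

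\begin{lemma}\label{lem:algebraic}
Let $Q$ be a finitely generated solvable group and let $p\in\Z[t]$ be nonzero. Let $I_p$ be the right ideal of $\Q Q$ generated by all $p(g)$, $g\in Q$; it is two-sided by conjugation invariance. Then finitely many $p(g_j)$ generate $I_p$ as a right ideal, and some finite-index subgroup of $Q$ acts unitriangularly on $\Q Q/I_p$.
\end{lemma}

\begin{proof}
Let $m=\deg p$ and $e=m!$. In $\Q Q/I_p$ we have $p(g^n)=0$ for all $n$. So every power of a root of the minimal polynomial of $g$ is a root of $p$. It follows that $(g^e-1)^m=0$ for all $g\in Q$.

In a finitely generated algebra, right ideals of finite codimension are finitely generated. Suppose that $\Q Q/I_p$ is infinite-dimensional. By Zorn's lemma it then has an infinite-dimensional quotient $S$ all of whose proper quotients are finite-dimensional. If $J\neq0$ were an ideal of $S$ with $J^2=0$, it would be a finitely generated module over $S/J$, making $S$ finite-dimensional. So $S$ has no nonzero nilpotent ideal.

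Let $\bar Q$ be the image of $Q$ in $S$. Choose $N\trianglelefteq\bar Q$ of class at most two with centraliser $Z=Z(N)$. The elements $\log(z^e)$, $z\in Z$, form an additive group of commuting elements whose $m$th powers vanish. By polarisation, any product of $m$ of them vanishes. This group is invariant under conjugation, so it generates a nilpotent ideal. Hence $z^e=1$ for all $z\in Z$. By Maschke's theorem, the commutative algebra $C$ spanned by $Z$ has no nonzero nilpotent elements.

Consequently every polynomial function $\zeta\colon\Z\to S$ with values in $Z$ is constant: its coefficients lie in $C$ by interpolation, and $\zeta^e=1$. Let $u=g^e$ with $g\in\bar Q$. As $u$ is unipotent, $u^k$ is a polynomial function of $k\in\Z$. For $x,y\in N$, put $x_k=u^kxu^{-k}$. The polynomial function $[x_k,y]$ takes values in $Z$, so it is constant. As $y$ is arbitrary, $x^{-1}x_k\in Z$ for all $k$. This function is therefore constant too, and $u$ commutes with $x$. Thus $u\in Z$ and $g^{e^2}=1$. A finitely generated solvable group of finite exponent is finite, so $S$ is finite-dimensional, a contradiction.

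Hence $I_p$ has finite codimension, which gives the first assertion. By the Lie--Kolchin--Mal'cev theorem, a finite-index subgroup of $Q$ acts triangularly on $(\Q Q/I_p)\otimes\mathbb C$. The diagonal entries are $e$th roots of unity, so a further finite-index subgroup acts unitriangularly.
\end{proof}

\begin{proposition}\label{prop:rep}
Let $Q\leq\GL(M)$ be a finitely generated solvable group satisfying $w$, with $M$ a $w$-module. Assume that
\begin{equation}\label{eq:roots}
q\in Q\text{ is unipotent whenever }q^n\text{ is unipotent for some }n\geq1.
\end{equation}
Then $\gamma_kQ_0$ acts unitriangularly, for some finite-index subgroup $Q_0$ and some $k$.
\end{proposition}

\begin{proof}
Suppose that $U\trianglelefteq Q$ acts unitriangularly and that $Q_0$ has finite index. We may then replace $M$ by the direct sum of the factors of the finite series $M\geq[M,U]\geq[M,U,U]\geq\cdots$, and $Q$ by the image of $Q_0$ on this sum. Indeed, a subgroup acts unitriangularly on the sum if and only if it does so on $M$. So the hypotheses are preserved, and the conclusion for the new pair implies it for the old one. Note that \eqref{eq:roots} makes $Q$ torsion-free.

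We show that if $Q^{(j+1)}\leq Z_m(Q)$ for some $m\geq1$, then one such replacement achieves $Q^{(j)}\leq Z_{m'}(Q)$ for some $m'$. Descending from the derived length to $j=0$ then makes $Q$ nilpotent, which proves the proposition.

Put $N=Q^{(j)}\cap\gamma_mQ$ and $B=Z(N)$. Since $\gamma_mQ$ centralises $Z_m(Q)$, the group $N$ has class at most two. Also $(g-1)^m$ annihilates $N'$ for all $g\in Q$. Both $N'$ and $N/B$ are torsion-free. By Lemma~\ref{lem:bilinear}(2), there is a nonzero $p$ such that every $p(g)$ annihilates $N/B$. By Lemma~\ref{lem:algebraic}, a finite-index subgroup $Q_1$ acts unitriangularly on $N/B$.

Now take $f$ from Lemma~\ref{lem:linear}, and let $f(g_1),\dots,f(g_s)$ generate $I_f$ as a right ideal. Put $B_0=B^{f(g_1)}\cdots B^{f(g_s)}$, and let $U$ consist of the elements of $B$ with a positive power in $B_0$. Then $U$ is the preimage in $B$ of the submodule $I_fB_\Q$. So $U$ is normal in $Q$, and a finite-index subgroup $Q_2$ acts unitriangularly on $B/U$, by Lemma~\ref{lem:algebraic}.

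We claim that $U$ acts unitriangularly on $M$. In the commutative algebra $C\subseteq\operatorname{End}(M)$ spanned by $B$, the ideal $J$ generated by $B_0-1$ is a finite sum of nilpotent ideals, by Lemma~\ref{lem:linear}. So $J$ is nilpotent. If $x\in B$ and $x^n\in B_0$ with $n\geq1$, then $x$ is unipotent by \eqref{eq:roots}. Thus $1+x+\dots+x^{n-1}$ is invertible in $C$, and $x-1\in J$. This proves the claim.

Let $Q_0=Q_1\cap Q_2$. Repeated commutation with $Q_0$ carries $Q^{(j)}$ into $N$, then into $B$, and then into $U$, in finitely many steps. So the replacement determined by $U$ and $Q_0$ has the required effect.
\end{proof}

\subsection{Counting the groups}

\begin{theorem}\label{thm:structure}
A finitely generated solvable bi-orderable group $G$ satisfying $w$ has a nilpotent normal subgroup $P$ with $G/P$ virtually nilpotent.
\end{theorem}

\begin{proof}
First recall that a virtually nilpotent group with unique roots is nilpotent. In such a group, an element commuting with $g^n$, $n\geq1$, commutes with $g$. So the centre of a nilpotent normal subgroup of finite index is central. Uniqueness of roots passes to the quotient by the centre, and the assertion follows by induction on the class of that subgroup.

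Choose $N\trianglelefteq G$ of class at most two with $C_G(N)=Z(N)$. The groups $Z(N)$ and $N/Z(N)$ are torsion-free, and $M=Z(N)_\Q\oplus(N/Z(N))_\Q$ is a $w$-module. An element $g$ acts unipotently on $M$ exactly when $\langle N,g\rangle$ is nilpotent. Since $\langle N,g^n\rangle$ has finite index in $\langle N,g\rangle$, the first paragraph shows that the image of $G$ in $\GL(M)$ satisfies \eqref{eq:roots}.

By Proposition~\ref{prop:rep}, there are a finite-index normal subgroup $G_0$ and an integer $k$ such that $P=\gamma_kG_0$ acts unitriangularly on $M$. So $P$ acts trivially on the factors of a finite series of normal subgroups of $N$. Kaluzhnin's theorem says that a group of automorphisms with this property is nilpotent, so $P/C_P(N)$ is nilpotent. Finally, $C_P(N)\leq Z(N)$, on which $P$ acts unitriangularly. Hence $P$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(2)]
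Let $G$ and $P$ be as in Theorem~\ref{thm:structure}, with $P$ of class at most $k$. Write $G$ as a quotient of $\mathbb F_n$, and let $P^*$ be the preimage of $P$. The group $\Pi=\mathbb F_n/P^*$ is polycyclic, so $P^*$ is the normal closure of a finite set. There are thus only countably many triples $(n,k,P^*)$, and we fix one.

Let $H$ be the largest quotient of $\mathbb F_n/\gamma_{k+1}P^*$ satisfying $w$, and let $N$ be the image of $P^*$. Then $H/N=\Pi$. Moreover $G=H/W$, where $W\trianglelefteq H$, $W\leq N$, and $N/W$ is torsion-free. It suffices to show that there are only countably many such $W$.

We claim that each $N_i=(\gamma_iN/\gamma_{i+1}N)_\Q$ is a finitely generated $\Q\Pi$-module. This is clear for $i=1$. If it holds for $i$, then $N_{i+1}$ is generated by the elements $\beta(\pi u,u')$, where $\pi\in\Pi$ and $u,u'$ range over finite generating sets of $N_i$ and $N_1$. Write $\Pi=\langle g_1\rangle\cdots\langle g_r\rangle$ and $\pi=g_1^{l_1}\cdots g_r^{l_r}$. Lemma~\ref{lem:bilinear}(1) lets us restrict to $0\leq l_1<D$. Since
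\[
\beta(\pi u,u')=g_1^{l_1}\,\beta(g_2^{l_2}\cdots g_r^{l_r}u,\ g_1^{-l_1}u'),
\]
it then lets us restrict to $0\leq l_2<D$, and so on. This leaves finitely many generators and proves the claim.

The group algebra of a polycyclic group is Noetherian \cite{Hall}. So, given $W$, there is a finite set $Y\subseteq W$ such that, for every $i\leq k$, the image of $Y\cap\gamma_iN$ generates the same submodule of $N_i$ as the image of $W\cap\gamma_iN$. Let $W_0$ be the normal closure of $Y$ in $H$, and let $W_1$ be the set of elements of $N$ with a positive power in $W_0$. This is a subgroup because $N$ is nilpotent, and $W_1\leq W$ because $N/W$ is torsion-free.

Every element of $W\cap\gamma_iN$ has a positive power in $W_0(W\cap\gamma_{i+1}N)$. Descending induction on $i$ therefore gives $W\cap\gamma_iN\leq W_1$. Thus $W=W_1$ is determined by the finite set $Y$, and there are only countably many possibilities.
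\end{proof}

\section{Future work and open questions}\label{sec:questions}

Theorem~\ref{thm:dichotomy} settles the classification problem for bi-orderable groups in every solvable variety. Its second part says nothing about non-solvable groups, since the proof is an induction on derived length.

\begin{question}
Does every variety omitting $F/[F'',F]$ contain only countably many finitely generated bi-orderable groups?
\end{question}

Uniqueness of roots was used to verify \eqref{eq:roots}, and it can fail in left-orderable groups. For those, Theorem~\ref{thm:main} gives only a sufficient condition.

\begin{question}
In which solvable varieties is isomorphism of finitely generated left-orderable groups universal?
\end{question}

\begin{thebibliography}{99}

\bibitem{CC} F. Calderoni and A. Clay, \emph{The isomorphism problem for finitely generated bi-orderable groups}, arXiv:2510.10673.

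\bibitem{DJK} R. Dougherty, S. Jackson and A. S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. 341 (1994), 193--225.

\bibitem{FM} J. Feldman and C. C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras. I}, Trans. Amer. Math. Soc. 234 (1977), 289--324.

\bibitem{Gr71} J. R. J. Groves, \emph{On varieties of soluble groups}, Bull. Austral. Math. Soc. 5 (1971), 95--109.

\bibitem{Gr73} J. R. J. Groves, \emph{On some finiteness conditions for varieties of metanilpotent groups}, Arch. Math. 24 (1973), 252--268.

\bibitem{Hall} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) 4 (1954), 419--436.

\bibitem{HK} G. Hjorth and A. S. Kechris, \emph{Borel equivalence relations and classifications of countable models}, Ann. Pure Appl. Logic 82 (1996), 221--272.

\bibitem{KMO} O. Kharlampovich, A. Miasnikov and D. Osin, \emph{On the first-order genus of wreath products and their central extensions}, arXiv:2603.15864.

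\bibitem{Marks} A. S. Marks, \emph{Uniformity, universality, and computability theory}, arXiv:1606.01976.

\bibitem{Rid} J. N. Ridley, \emph{The free centre-by-metabelian group of rank two}, Proc. London Math. Soc. (3) 20 (1970), 321--347.

\bibitem{St} T. Steifer, \emph{On the nonuniversality of Turing equivalence}, arXiv:2612.13960.

\bibitem{Th} S. Thomas, \emph{Popa superrigidity and countable Borel equivalence relations}, Ann. Pure Appl. Logic 158 (2009), 175--189.

\bibitem{TV} S. Thomas and B. Velickovic, \emph{On the complexity of the isomorphism relation for finitely generated groups}, J. Algebra 217 (1999), 352--373.

\bibitem{W14} J. Williams, \emph{Universal countable Borel quasi-orders}, J. Symb. Log. 79 (2014), 928--954.

\bibitem{W15} J. Williams, \emph{Isomorphism of finitely generated solvable groups is weakly universal}, J. Pure Appl. Algebra 219 (2015), 1639--1644.

\end{thebibliography}

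\end{document}
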